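# A short proof of the two-term expansion for western boundary currents over a slope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalibard and Gentil justified a two-term quasi-geostrophic expansion for a linear rotating stratified fluid above a sloping western boundary. Their proof builds three coupled hierarchies (interior, Munk and Ekman) to all orders. We give a proof without these hierarchies. In terms of a stream function and the density, the system is a small perturbation of two scalar ordinary differential equations, provided sizes are measured in $L^1$ in the eastward variable. One correction lemma, iterated, gives the theorem in the whole parameter range. We also show that the printed statement needs two amendments: the forcing must decay in latitude, and for some parameters the first-order density must include an Ekman term.

## 1. The theorem

### 1.1 Setting

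Fix $\alpha\in(-\pi/2,0)$. Let $\Omega=\{x_3>x_1\tan\alpha\}$ and $y=x_2$. The system of [DG] is
$$
\begin{gathered}
\partial_tu+\frac{1+\varepsilon\beta y}{\varepsilon}\,e_3\wedge u+\frac1\varepsilon\begin{pmatrix}\nabla_hp\\ \delta^{-2}(\partial_3p+\rho)\end{pmatrix}-\nu_h\Delta_hu-\nu_3\partial_3^2u=\beta f,\\
\varepsilon\partial_t\rho=u_3,\qquad \operatorname{div}u=0,\qquad u|_{\partial\Omega}=0 .
\end{gathered}\tag{1}
$$
Solutions are weak, with $u\in L^2_tH^1_0$ and $\rho\in L^2_tL^2$. As test fields we use only divergence-free $H^1_0$ fields that vanish for large $|y|$.

Put $k=-\cot\alpha>0$ and $X=x_1+kx_3$, so that $\Omega=\{X>0\}$. In the coordinates $(X,y,x_3)$, the coordinate derivatives are $\partial_1$, $\partial_2$ and $\tau=\partial_3-k\partial_1$. The last two are tangential. We write $g'=\partial_1g$, and $g(0)$ for the trace on $X=0$. Also $v^\perp=(-v_2,v_1)$ and $\operatorname{curl}v=\partial_1v_2-\partial_2v_1$.

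The hypotheses of [DG] are the following, with $Q$ large.

- **(H0)** $\beta=\varepsilon^{-a}$, $\omega=\varepsilon^{-b}$, $\nu_h=\varepsilon^d$, $\nu_3=\varepsilon^e$, $\delta=\varepsilon$, where $0<a<1$, $e\ge d\ge0$ and $b\le(2a-d)/3$.
- **(H1)** $f=\operatorname{Re}\big(e^{i\omega t}(F,0)\big)$, with $F=(F_1,F_2)$.
- **(H2–H3)** For some $\gamma_0>0$, every derivative $g$ of $F$, including $F$ itself, satisfies $\|g(X,\cdot)\|_{L^2}\le C_ge^{-\gamma_0X}$.
- **(H4)** $|\partial_2|^{-Q/2}F\in L^2(\Omega)$.

We make explicit one more hypothesis, which [DG] use tacitly (see §1.3).

- **(H5)** $|y|^QF\in L^2(\Omega)$.

Set
$$
\eta=\varepsilon\beta,\quad w=\Big(\frac{\nu_h}{\beta}\Big)^{1/3},\quad \sigma=\frac\omega\beta,\quad \theta=\frac{\nu_3}{\nu_h},\quad m=1+\theta k^2,\quad \ell^2=m(k^2+\delta^2)\,\sigma\eta^2w^3 .
$$
Here $w$ is the Munk width and $\ell$ is the Ekman width. Implicit constants never depend on $\varepsilon\in(0,1)$. By (H0),
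$$
\eta,\theta\le1,\qquad \sigma\le w\le1,\qquad \ell\lesssim\eta w^2,\qquad \sigma\eta w^3\lesssim \ell w^2. \tag{2}
$$

Define
$$
A=i\sigma-w^3(\Delta_h+\theta\partial_3^2),\qquad \mathcal Av=Av+yv^\perp,\qquad L=\partial_1+A\Delta_h+i\sigma\partial_3^2 .
$$
We identify a time-harmonic function $\operatorname{Re}(e^{i\omega t}g)$ with its amplitude $g$. For amplitudes, (1) reads
$$
\begin{gathered}
u_h^\perp+\eta\mathcal Au_h+\nabla_hp=\eta F,\qquad \rho+\eta\delta^2Au_3+\partial_3p=0,\\
u_3=i\sigma\eta\rho,\qquad \operatorname{div}u=0,\qquad u(0)=0 .
\end{gathered}\tag{3}
$$

### 1.2 Statement

The profiles of [DG] are defined by
$$
Lp^0=\operatorname{curl}F,\qquad u^0=(\nabla_h^\perp p^0,0),\qquad \rho^0=-\partial_3p^0,\qquad u^0(0)=0, \tag{4}
$$
and, with $W=F^\perp+\mathcal A\nabla_hp^0$, by
$$
Lp^1=\operatorname{curl}\mathcal AW,\qquad u^1=(\nabla_h^\perp p^1-W,\ i\sigma\rho^0),\qquad u^1(0)=0. \tag{5}
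$$
We have divided their first-order terms by $\beta$, so their $\varepsilon u^1$ is our $\eta u^1$. For the first-order density we take
$$
\rho^1=\rho^H+\rho^E,\qquad \rho^H=-\partial_3p^1,\qquad \rho^E=-\rho^H(0)\,e^{-\mu X},\qquad \mu=e^{-i\pi/4}/\ell .
$$
For $0\le M\le\infty$ let
$$
\mathcal N_M(g)=\|\partial_2g\|_{L^2(\Omega)}+\|\tau g\|_{L^2(\Omega)}+\|g\|_{L^2(0<X<\varepsilon^{-M})}.
$$

**Theorem 1.** *Fix $\alpha,a,b,d,e$ and $M<\infty$. Assume (H0)–(H5) with $Q$ large enough.*

*(i) Problems (4) and (5) have unique solutions $p^0,p^1\in L^2$, given by explicit integrals. For $j=0,1$, the profiles $u^j,\rho^j$ lie in $H^1\cap L^\infty$, are sums of an interior term and boundary layer terms, and satisfy*
$$
\mathcal N_\infty(u^j_1)+\mathcal N_\infty(u^j_3)\lesssim1,\qquad \mathcal N_\infty(u^j_2)+\mathcal N_\infty(\rho^j)\lesssim w^{-1/2}.
$$

*(ii) Every $2\pi/\omega$-periodic solution of (1) is time-harmonic, and*
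$$
\begin{aligned}
\mathcal N_M(u_n-u^0_n-\eta u^1_n)&\lesssim\eta^2\qquad(n=1,3),\\
\mathcal N_M(u_2-u_2^0-\eta u_2^1)+\mathcal N_M(\rho-\rho^0-\eta\rho^1)&\lesssim\eta^2w^{-1/2}.
\end{aligned}
$$
*If $F=\tau\tilde F$, where $\tilde F$ satisfies (H2)–(H5), one may take $M=\infty$.*

Since $\eta=\varepsilon\beta$ and $w^{-1/2}=(\beta/\nu_h)^{1/6}$, these are the estimates of the main theorem of [DG], their Theorem 1.2.

### 1.3 Relation to the printed statement

We depart from the printed statement in two ways, by including (H5) and $\rho^E$. The next result, proved in §6, explains why.

**Proposition 2.** *(a) Some $F$ satisfies (H2)–(H4) for every $Q$, while (4)–(5) have no solution with $u^0,u^1\in L^2$.*

*(b) The term $\rho^E$ may be omitted from Theorem 1 if $14a+5d-3b\ge6$, in particular if $a\ge1/2$. For all other exponents in (H0), there is an admissible $F$ for which omitting it makes (ii) false.*

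By (a), the theorem is false without some decay in $y$. The induction in [DG, Lemma 6.1] multiplies by powers of $y$ at every order, so it uses (H5) as well.

The equations cited in [DG, Theorem 1.2] do not specify $\rho^1$, but their derivation takes $\rho^1=\rho^H$. By (b), that choice works on only part of the range (H0). Ours works on all of it.

Two conventions about their norm $H^1_{x,y}L^2_{t,z}$ need comment.

*Space.* The norm is not defined in [DG]. Their proof (§6.3) bounds it by $\|\nabla v\|_{L^2}$, so what it controls is the tangential gradient. Our $\mathcal N_M$ contains this, together with the undifferentiated error up to distance $\varepsilon^{-M}$ from the boundary. We bound the undifferentiated error in $L^2$ of the whole half-space only when $F=\tau\tilde F$. For general $F$, that bound is proved neither here nor in [DG].

*Time.* The $L^2$ norm over one period is $(\pi/\omega)^{1/2}$ times the norm of the amplitude. For $b\ge0$, our estimates therefore imply those in $L^2_t$. For $b<0$, the time norm must be read as an average. Indeed, $Lu_1^0=-\partial_2\operatorname{curl}F$ and $L$ has bounded coefficients, so $\partial_2u_1^0$ does not tend to zero unless $\operatorname{curl}F=0$.

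### 1.4 Previous work and what is new

Western boundary layers of this type go back to Munk [M]. Two-dimensional models were analysed by Desjardins and Grenier [DeG] and by Dalibard and Saint-Raymond [DS]. Ekman layers over large topography, without stratification, are treated by Chemin, Fanelli and Gallagher [CFG].

To my knowledge, [DG] contains the only previous proof for (1). It truncates frequencies to keep the characteristic roots simple and builds a Green function. It then analyses a $5\times5$ Ekman symbol with a sextic determinant, computes eigenvectors, and discards one root. Finally it constructs and matches three hierarchies of correctors.

The new ingredients here are:

1. A substitution, (11), that reduces (3) to two scalar equations.
2. A correction lemma, Lemma 7, that treats the interior and both layers at once. It gains a factor $\eta$ and loses no $X$-derivatives.

We need no frequency truncation, root separation, Ekman eigenvectors or matching of hierarchies. Proposition 2 is also new.

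The profiles (4)–(5), the leading-order Ekman rate and the counting of roots by homotopy come from [DG]. So does the plan of combining a very accurate approximation with a crude energy estimate, which is classical [CDGG]. Factoring an ODE into first-order operators is standard, as is the use of $L^1$ bounds for singularly perturbed ODEs (see [Li]).

## 2. Norms

Let $\hat g(X,\xi)$ be the Fourier transform in $(y,x_3)$ at fixed $X$, with $\xi=(\xi_2,\xi_3)$. Put
$$
\Lambda=1+|\xi|+|\xi_2|^{-1},\qquad \gamma=c_0\Lambda^{-8},\qquad |g|_j=\sum_{l\le j}\int_0^\infty e^{\gamma X}\,|(w\partial_1)^l\hat g|\,dX,
$$
where $c_0>0$ is a small constant independent of $\varepsilon$. Thus $|g|_j$ is a function of $\xi$. We write
$$
g=O_j(t)\quad\text{if}\quad \big\|\Lambda^n\,|y^lg|_j\big\|_{L^2(d\xi)}\lesssim t\quad\text{for each }n,l\in\mathbb N .
$$
For functions on the boundary, $O(t)$ is defined in the same way, with the modulus of the Fourier transform in place of $|\cdot|_j$. The operator $y=i\partial_{\xi_2}$ may be computed on $\xi_2\ne0$, since the weight $\Lambda^n$ excludes jumps at $\xi_2=0$.

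Each such bound is asserted for $Q$ large in terms of its indices. We perform finitely many operations, and each bound on an output uses finitely many bounds on the input. Hence one finite $Q$ suffices for the theorem.

Let
$$
Ig=-\int_X^\infty g,\qquad J=\partial_3I=k+\tau I .
$$
On decaying functions, $I$ is the inverse of $\partial_1$. Fubini's theorem gives $|Ig|_0\le\gamma^{-1}|g|_0$. Also $\sup_X|\hat g|\le|g'|_0$, so $\|\hat g\|^2_{L^2_X}\le|g|_0|g'|_0$. We obtain three rules for decaying $g$.

- **(R1)** The operators $y,\partial_2,\partial_2^{-1},\tau,I,J$ preserve $O_j(t)$, and $w\partial_1$ maps $O_{j+1}(t)$ to $O_j(t)$.
- **(R2)** If $g'=O_0(t)$, then $g(0)=O(t)$ and $\mathcal N_\infty(g)\lesssim t$.
- **(R3)** If $g=O_1(t)$, then $g\in L^\infty$ and $\mathcal N_\infty(g)\lesssim tw^{-1/2}$.

**Lemma 3.** *$F$ and all its derivatives are $O_0(1)$.*

*Proof.* On unit cubes $K$ we have $\|F\|^2_{H^n(K)}\lesssim\|F\|_{L^2(K)}\|F\|_{H^{2n}(K)}$. Multiply by $e^{\gamma_0X/2}\langle y\rangle^Q$, sum over the cubes, and use Cauchy–Schwarz with (H3) and (H5). This gives $e^{\gamma_0X/4}\langle y\rangle^{Q/2}g\in L^2$ for every derivative $g$ of $F$.

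Hence $\xi_2\mapsto e^{\gamma_0X/4}\hat g$ is $C^n$, with values in $L^2(dX\,d\xi_3)$, for $n\le Q/2-1$. By (H4), the Taylor coefficients of $\hat F$ at $\xi_2=0$ vanish up to this order, and therefore so do those of $\hat g$. Taylor's formula supplies the required negative powers of $|\xi_2|$. Conclude by Cauchy–Schwarz in $X$, taking $c_0\le\gamma_0/8$. ∎

## 3. Two scalar equations

We invert $\partial_1-\lambda$ by
$$
K_\lambda g=\int_0^Xe^{\lambda(X-s)}g(s)\,ds\quad(\operatorname{Re}\lambda<0),\qquad K_\lambda g=-\int_X^\infty e^{\lambda(X-s)}g(s)\,ds\quad(\operatorname{Re}\lambda>0).
$$
If $\operatorname{Re}\lambda\notin[-\gamma,0]$, Fubini's theorem and integration by parts give
$$
|K_\lambda g|_0\le\frac{|g|_0}{|\operatorname{Re}\lambda+\gamma|},\qquad (K_\lambda g)'=g+\lambda K_\lambda g=K_\lambda g'+\mathbf 1_{\operatorname{Re}\lambda<0}\,g(0)e^{\lambda X}. \tag{6}
$$

For fixed $\xi$ we have $L=P(\partial_1)$, where
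$$
P(\lambda)=\lambda+i\sigma(H+V)-w^3(H+\theta V)H,\qquad H=\lambda^2-\xi_2^2,\quad V=(k\lambda+i\xi_3)^2 .
$$
This quartic has leading coefficient $-mw^3$.

**Lemma 4.** *For $\xi_2\neq0$, the roots of $P$ can be numbered so that $\lambda_1,\lambda_2$ have negative real part, $\lambda_3,\lambda_4$ have positive real part, and*
$$
\Lambda^{-8}\lesssim w|\operatorname{Re}\lambda_n|\le w|\lambda_n|\lesssim\Lambda\quad(n\le3),\qquad |\lambda_4|\lesssim\Lambda^{28}.
$$

*Proof.* For imaginary $\lambda$ we have $H\le-\xi_2^2$ and $V\le0$, so
$$
\operatorname{Re}P(\lambda)\le-w^3\xi_2^4 . \tag{7}
$$
The same bound holds for every convex combination of $P$ and $-w^3H^2$. Hence $P$, like $H^2$, has two roots in each open half-plane.

The polynomial $wP(\zeta/w)$ depends only on $w\xi$ and on $(\sigma/w,\theta)\in[0,1]^2$. Its leading coefficient is $-m$, and its coefficient of $\zeta^{4-n}$ is $\lesssim(1+w|\xi|)^n$ in modulus. So all roots of $P$ satisfy $w|\lambda|\lesssim1+w|\xi|$.

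At $w\xi=0$ this polynomial is $\zeta(1+is\zeta-m\zeta^3)$, with $s=(1+k^2)\sigma/w$. For real $s$ and $t$, the cubic factor at $\zeta=it$ equals $1-st+imt^3\neq0$. So, as for $s=0$, it has two roots on the left and one on the right. By compactness there is $c>0$ such that, after numbering, $w|\operatorname{Re}\lambda_n|\ge c$ for $n\le3$ whenever $w|\xi|\le c$.

If $w|\xi|\ge c$, all roots satisfy $|\lambda|\lesssim\Lambda$. Factoring $P$ and using (7) gives
$$
w^3\xi_2^4\le|P(i\operatorname{Im}\lambda_n)|\lesssim w^3\Lambda^3|\operatorname{Re}\lambda_n| .
$$
Since $w\ge c/\Lambda$, we get $w|\operatorname{Re}\lambda_n|\gtrsim\Lambda^{-8}$.

In both cases, $mw^3|\lambda_1\lambda_2\lambda_3\lambda_4|=|P(0)|\lesssim\Lambda^4$ gives the bound on $\lambda_4$. ∎

We fix $c_0$ so small that $2\gamma$ is at most each of $1$, $\operatorname{Re}\mu$ and $|\operatorname{Re}\lambda_n|$ for $n\le3$.

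**Lemma 5 (Munk equation).** *Let $S=O_j(t)$ and $g_0=O(t)$. The problem*
$$
L\psi=S,\qquad \psi(0)=g_0,\qquad \psi'(0)=0
$$
*has a unique solution in $L^2$, and $\psi,\psi'=O_{j+3}(t)$. If moreover $g_0=0$ and $IS=O_0(t_1)$, then $\psi=O_3(t_1)$.*

*Proof.* Subtracting $g_0(1+X)e^{-X}$, we may assume $g_0=0$. Fix $\xi$ and omit hats. A decaying homogeneous solution is annihilated by $(\partial_1-\lambda_1)(\partial_1-\lambda_2)$, so it is determined by its two boundary values. This proves uniqueness. With $K_n=K_{\lambda_n}$, the solution is
$$
\psi=-\frac1{mw^3}\,K_1K_2K_3K_4S . \tag{8}
$$
The formula is valid whether or not the roots are simple.

Write $\preceq$ for an inequality up to a factor $C\Lambda^C$. By (6), Lemma 4 and induction on $j$,
$$
|K_ng|_{j+1}\preceq w|g|_j\quad(n\le3),\qquad |e^{\lambda_2X}|_j\preceq w . \tag{9}
$$
Let $g=K_4S$. Since $K_4$ commutes with $\partial_1$ and $g'=S+\lambda_4g$, we have $|g'|_j\preceq|S|_j$. By (6),
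$$
-mw^3\psi'=K_1\big(K_2K_3g'+(K_3g)(0)\,e^{\lambda_2X}\big),\qquad |(K_3g)(0)|\le|K_3g'|_0\preceq w|S|_0 .
$$
So (9) gives $|\psi'|_{j+3}\preceq|S|_j$, and the same bound follows for $\psi=I\psi'$. Moreover $g=IS+\lambda_4K_4IS$, so (8) and (9) give $|\psi|_3\preceq|g|_0\preceq|IS|_0$.

It remains to insert powers of $y$. For $\xi_2\ne0$, the operator $L$ is an isomorphism from $\{\psi\in W^{4,1}(\mathbb R_+):\psi(0)=\psi'(0)=0\}$ onto $L^1(\mathbb R_+)$. It depends polynomially on $\xi$, so its inverse is smooth in $\xi$. Differentiating in $\xi_2$ shows that $y^l\psi$ solves the same problem with source $y^lS+[L,y^l]\psi$. Since
$$
[L,y]=2i\sigma\partial_2-2w^3\partial_2(2\Delta_h+\theta\partial_3^2),
$$
we have $|[L,y^l]\psi|_j\preceq\sum_{l'<l}|y^{l'}\psi|_{j+2}$. Both claims follow by induction on $l$. ∎

**Lemma 6 (Ekman equation).** *Let $g=O_1(t)$ and $g_0=O(t)$. The decaying solution of $r-i\ell^2r''=g$, $r(0)=g_0$, satisfies $r=O_1(t)$ and $\ell r'=O_1(t)$.*

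*Proof.* Since $\mu^{-2}=i\ell^2$, the solution is
$$
r=g_0e^{-\mu X}-(\mu K_{-\mu})(\mu K_\mu)g. \tag{10}
$$
Use (6), together with $w|\hat g(0)|\le|g|_1$ and $|\mu e^{-\mu X}|_0\lesssim1$. They show that $\mu K_{\pm\mu}$ are uniformly bounded for $|\cdot|_1$. So is $\partial_1K_{-\mu}=1-\mu K_{-\mu}$. Also $|e^{-\mu X}|_1\lesssim\ell+w\lesssim1$ and $\ell|\mu|=1$. All these operators commute with $y$, and both bounds follow. ∎

## 4. Reduction and the correction lemma

A *pair* is a couple $(\psi,\rho)$ of decaying functions with $\psi'(0)=0$. To a pair we associate
$$
u=\big(-\partial_2\psi-i\sigma\eta J\rho,\ \ \psi',\ \ i\sigma\eta\rho\big),\qquad p=(1+\eta y)\psi+\eta I(F_1-Au_1). \tag{11}
$$
Then $\operatorname{div}u=0$, the density equation and the first momentum equation of (3) hold exactly.

Let $G_2,G_3$ be the residuals of the other two momentum equations. Taking the horizontal curl gives
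$$
G_2'=(1+\eta y)\operatorname{div}_hu_h+\eta\,(u_2+A\operatorname{curl}u_h-\operatorname{curl}F),
$$
where $\operatorname{div}_hu_h=-i\sigma\eta\partial_3\rho$ and $\operatorname{curl}u_h=\Delta_h\psi+i\sigma\eta\partial_2J\rho$. Direct substitution gives
$$
G_3=\rho+(1+\eta y)\partial_3\psi+\eta J(F_1-Au_1)+\eta\delta^2Au_3 .
$$

Set $B_\pm=y\partial_3\pm\partial_2JA$ and $\mathcal E=i\sigma\eta^2(J^2+\delta^2)A$, and define
$$
\mathcal P(\psi,\rho)=\begin{pmatrix}\psi'+A\Delta_h\psi-i\sigma(\partial_3+\eta B_-)\rho\\ \rho+(\partial_3+\eta B_+)\psi+\mathcal E\rho\\ (\psi+i\sigma\eta\,\partial_2^{-1}J\rho)(0)\\ \rho(0)\end{pmatrix}.
$$
The *defect* of the pair is $D=\mathcal P(\psi,\rho)-(\operatorname{curl}F,-\eta JF_1,0,0)$. The formulas above say that
$$
G_2=\eta ID_1,\qquad G_3=D_2,\qquad u(0)=(-\partial_2D_3,\ 0,\ i\sigma\eta D_4). \tag{12}
$$
A quadruple $D$ has *size $t$* if $D_1=O_0(t)$, $D_2=O_1(t)$ and $D_3,D_4=O(t)$.

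Let $T$ denote any polynomial in $y,\partial_2,\tau,I$ with bounded coefficients, possibly different at each occurrence. It preserves $O_j(t)$ and commutes with $\partial_1$. We have $\partial_3=J\partial_1$ and $J^2=k^2+TI$, hence $A=i\sigma-w^3(m+TI)\partial_1^2$. Therefore
$$
\partial_3=T\partial_1,\qquad B_\pm=T\partial_1+w^3T\partial_1^2,\qquad \mathcal E=-i\ell^2\partial_1^2+\ell^2T\partial_1+\eta^2T. \tag{13}
$$

**Lemma 7 (correction).** *Let $D$ have size $t$. There is a pair with $\psi'=O_3(t)$ and $\rho,\ell\rho'=O_1(t)$ such that $\mathcal P(\psi,\rho)-D$ has size $\eta t$ and has fourth component zero.*

*Proof.* Solve, in this order,
$$
\begin{aligned}
r-i\ell^2r''&=D_2,& r(0)&=D_4+\tau D_3,\\
L\psi&=D_1+i\sigma(\partial_3+\eta B_-)r,\qquad& \psi(0)&=D_3,\quad\psi'(0)=0,
\end{aligned}\tag{14}
$$
and put $\rho=r-\partial_3\psi$. Lemma 6 gives $r,\ell r'=O_1(t)$. By (13) and (2),
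$$
i\sigma(\partial_3+\eta B_-)r=\sigma Tr'+\sigma\eta w^3Tr''=O_0(t). \tag{15}
$$
Lemma 5 now gives $\psi'=O_3(t)$, and the bounds on $\rho$ follow.

Substituting (14), we find $\rho(0)=D_4$. The first three components of $\mathcal P(\psi,\rho)-D$ are
$$
i\sigma\eta B_-\partial_3\psi,\qquad \eta B_+\psi+(\mathcal E+i\ell^2\partial_1^2)r-\mathcal E\partial_3\psi,\qquad i\sigma\eta(\partial_2^{-1}J\rho)(0).
$$
By (13), (2) and (R1),
$$
\begin{aligned}
\sigma B_-\partial_3\psi&=\sigma T\psi''+\sigma w^3T\psi'''=O_0(t),\\
B_+\psi&=T\psi'+w^3T\psi''=O_1(t),\\
(\mathcal E+i\ell^2\partial_1^2)r&=\ell\,T(\ell r')+\eta^2Tr=O_1(\eta t),\\
\mathcal E\partial_3\psi&=\ell^2T\psi'''+\eta^2T\psi'=O_1(\eta^2t).
\end{aligned}
$$
Finally $\sigma\rho'=O_0(t)$, so the third component is $O(\eta t)$ by (R2). ∎

## 5. Proof of Theorem 1

### Step 1. The profiles

Put $\psi^0=p^0$. The boundary condition in (4) means $\psi^0(0)=\partial_1\psi^0(0)=0$. By Lemmas 3 and 5, the solution exists and is unique, and $\partial_1\psi^0,\rho^0=O_j(1)$ for every $j$.

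In (5), substitute $p^1=\psi^1+IW_2$. We have
$$
W_2=F_1+A\partial_2\psi^0+y\partial_1\psi^0,\qquad \operatorname{div}_hW=(\partial_1+A\Delta_h)\psi^0-\operatorname{curl}F=i\sigma\partial_3\rho^0 .
$$
It follows that
$$
u^1=(-\partial_2\psi^1-i\sigma J\rho^0,\ \partial_1\psi^1,\ i\sigma\rho^0),\qquad \rho^H=-\partial_3\psi^1-B_+\psi^0-JF_1. \tag{16}
$$
Since $\operatorname{curl}\mathcal Av=A\operatorname{curl}v+y\operatorname{div}_hv+v_2$, the equation for $p^1$ says that $\operatorname{curl}\mathcal Au^1_h=i\sigma\partial_3\rho^H$. Written out, this is
$$
(\partial_1+A\Delta_h)\psi^1-i\sigma\partial_3\rho^H-i\sigma B_-\rho^0=0. \tag{17}
$$
Eliminating $\rho^H$, we see that (5) is equivalent to
$$
L\psi^1=-i\sigma(\partial_3JF_1+2y\partial_3^2\psi^0),\qquad \psi^1(0)=-i\sigma(\partial_2^{-1}J\rho^0)(0),\qquad \partial_1\psi^1(0)=0. \tag{18}
$$

The source is $O_j(1)$ because $\sigma\le w$. Since $\rho^0(0)=0$, we have $(J\rho^0)(0)=\tau(I\rho^0)(0)=O(1)$, so $\psi^1(0)=O(\sigma)$. Lemma 5 solves (18) uniquely, by formula (8), and gives $\partial_1\psi^1,\rho^H=O_j(1)$ for every $j$.

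Now take the trace of $\rho^H$ in (16). We have $(\partial_3\psi^1)(0)=\tau\psi^1(0)=O(w)$ and $(\partial_3\psi^0)(0)=0$. Also $A\partial_1\psi^0=O_0(w)$, so $(JA\psi^0)(0)=O(w)$ by (R2). Hence
$$
\rho^H(0)=-(JF_1)(0)+O(w)=O(1). \tag{19}
$$
Thus $\rho^E$ and $\ell\partial_1\rho^E$ are $O_1(1)$. The regularity and the bounds in (i) now follow from (4), (16), (R2), (R3) and $\sigma\le w$.

### Step 2. Interior terms and boundary layers

This step only describes the profiles and is not used later.

Call $g$ an *interior term* if all its derivatives are $O_0(1)$, so that it has no small scale. Call a decaying $g$ a *Munk layer* if some power of $L$ annihilates it. Then $\hat g$ is a combination of $e^{\lambda_1X}$ and $e^{\lambda_2X}$ with coefficients polynomial in $X$. By Lemma 4, its width is of order $w$ for each $\xi$.

Both classes are stable under derivatives, $I$ and $y$. For Munk layers and $y$, use $L^{n+1}y=yL^{n+1}+(n+1)[L,y]L^n$.

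Suppose $\psi$ decays and $L\psi=S_{\rm int}+S_{\rm M}$, an interior term plus a Munk layer. Extend $S_{\rm int}$ to $X\in\mathbb R$ by Seeley's reflection [S]. This is a linear extension, bounded in every $W^{j,1}$, which we take to vanish for $X<-1$. Apply (8) to the extension, with lower limit $-\infty$ in $K_1$ and $K_2$.

On the whole line the $K_n$ obey the same bounds and commute with $\partial_1$. The proof of Lemma 5 therefore shows that the result $\psi_{\rm int}$ is an interior term. Since $L(\psi-\psi_{\rm int})=S_{\rm M}$, the difference $\psi-\psi_{\rm int}$ is a Munk layer.

Apply this to (4) and then to (18). Each of $u^0,\rho^0,u^1,\rho^H$ is an interior term plus a Munk layer, and $\rho^E$ is an explicit layer of width $\ell$. This proves (i).

### Step 3. An accurate approximate solution

Start from the pair $(\psi^0+\eta\psi^1,\ \rho^0+\eta\rho^H)$. By (4) and (16)–(18), its defect is
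$$
\Big(-i\sigma\eta^2B_-\rho^H,\quad \eta^2B_+\psi^1+\mathcal E(\rho^0+\eta\rho^H),\quad i\sigma\eta^2(\partial_2^{-1}J\rho^H)(0),\quad \eta\rho^H(0)\Big).
$$
By (13) and Step 1, the first three components have size $\eta^2$.

To remove the fourth, apply Lemma 7 to $(0,0,0,-\rho^H(0))$, which has size $1$ by (19). In (14) we get $r=\rho^E$, so $r=O_0(\ell)$ and $r'=O_0(1)$. By (15), the source $S$ of the Munk equation satisfies
$$
IS=\sigma Tr+\sigma\eta w^3Tr'=O_0(\eta w).
$$
The last claim of Lemma 5 gives $\psi=O_3(\eta w)$, hence $\psi'=O_2(\eta)$. Add $\eta(\psi,\rho^E-\partial_3\psi)$ to our pair. Its defect $D$ now has size $\eta^2$, and $D_4=0$.

Fix $N\ge2$. Apply Lemma 7 to $-D$, add the resulting pair, and repeat until the defect has size $\eta^N$. Then subtract $D_3(1+X)e^{-X}$ from the stream function. The defect still has size $\eta^N$, and now $D_3=D_4=0$. The final pair $(\psi^*,\rho^*)$ satisfies
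$$
(\psi^*-\psi^0-\eta\psi^1)'=O_2(\eta^2),\qquad \rho^*-\rho^0-\eta\rho^1=O_1(\eta^2). \tag{20}
$$

Let $u^*$ be its velocity (11). Since $\partial_1\psi^*=O_2(1)$ and $\rho^*,\ell\partial_1\rho^*=O_1(1)$, we have $u^*\in H^1$. By (12) and (R3), $u^*$ vanishes on the boundary, and $(u^*,\rho^*)$ solves (3) up to a momentum residual $G=(0,G_2,G_3)\in L^2$ with
$$
\|\partial_2^{-1}G\|_{L^2}\lesssim\eta^Nw^{-1/2}. \tag{21}
$$

Put $\tilde\psi=\psi^*-\psi^0-\eta\psi^1$ and $\tilde\rho=\rho^*-\rho^0=O_1(\eta)$. By (11) and (16),
$$
u^*-u^0-\eta u^1=(-\partial_2\tilde\psi-i\sigma\eta J\tilde\rho,\ \ \tilde\psi',\ \ i\sigma\eta\tilde\rho).
$$
By (20), (R2), (R3) and $\sigma\le w$, the approximation $(u^*,\rho^*)$ satisfies the estimates in (ii), even with $M=\infty$.

### Step 4. The energy estimate

Let $(v,\varrho)\in H^1_0\times L^2$ solve (3), with a right-hand side $G\in L^2$ in place of $(\eta F,0)$ and with any real number in place of $\sigma$. We claim that
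$$
\eta w^3\theta\delta^2\,\|\nabla v\|_{L^2}\le\|\partial_2^{-1}G\|_{L^2}. \tag{22}
$$
Test with $v$ and take real parts. The time-derivative and Coriolis terms drop out. So does $\varrho\bar v_3$, because $v_3$ is an imaginary multiple of $\varrho$. The viscous terms are at least $\eta w^3\theta\delta^2\|\nabla v\|^2$, and the source term is at most $\|\partial_2^{-1}G\|\,\|\partial_2v\|$. This gives (22).

The test needs justification because $1+\eta y$ is unbounded. The projection $\Pi_s$ onto frequencies $|\xi_3|>s$ commutes with the system. So we may assume $v=\Pi_sv$, and let $s\to0$ at the end. Take a real $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and test with
$$
\chi(y/R)\,v-R^{-1}\chi'(y/R)\,(\tau^{-1}v_2)\,(-k,0,1).
$$
This field is divergence-free and tends to $v$ in $H^1_0$ as $R\to\infty$. The real part of its Coriolis term is $\lesssim\int_{|y|\ge R}|v|\,|\tau^{-1}v_2|$, which tends to zero. This proves (22).

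### Step 5. Conclusion

Expand a periodic solution of (1) in a Fourier series in time. Each mode $(v,\varrho)$ of index $n\ne\pm1$ solves the homogeneous system with $n\sigma$ in place of $\sigma$. By (22), $v=0$. Testing with $(0,-\partial_3\varphi,\partial_2\varphi)$, for $\varphi\in C_c^\infty(\Omega)$, then gives $\partial_2\varrho=0$, so $\varrho=0$. Hence the solution is time-harmonic and its amplitude solves (3).

Apply (22) to $v=u^*-u$ and $\varrho=\rho^*-\rho=v_3/(i\sigma\eta)$. By Poincaré's inequality on $0<X<\varepsilon^{-M}$ and by (21),
$$
\mathcal N_M(v)+\mathcal N_M(\varrho)\lesssim\frac{\|\nabla v\|_{L^2}}{\varepsilon^M\sigma\eta}\lesssim\frac{\eta^{N-2}}{\varepsilon^M\sigma\,\theta\,\delta^2\,w^{7/2}} .
$$
The denominator is a fixed power of $\varepsilon$, and $\eta=\varepsilon^{1-a}$ with $a<1$. For $N$ large, the right side is at most $\eta^2$. Together with Step 3, this proves (ii) for $M<\infty$.

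Finally, suppose $F=\tau\tilde F$. The construction is linear and commutes with $\tau$, so $G=\tau\tilde G$, where $\tilde G$ satisfies (21). Apply (22) to $\tau^{-1}\Pi_s(v,\varrho)$. Since $\|\Pi_sv\|_{L^2}\lesssim\|\nabla\tau^{-1}\Pi_sv\|_{L^2}$, letting $s\to0$ bounds $\|v\|_{L^2(\Omega)}$ by the same quantity as $\|\nabla v\|_{L^2}$. This gives the case $M=\infty$. ∎

## 6. Proof of Proposition 2

**(a)** Equations (4) and (5) imply, in the sense of distributions,
$$
Lu_2^0=\partial_1\operatorname{curl}F,\qquad Lu_2^1=(y\partial_1-A\partial_2)\operatorname{div}_hW-i\sigma\partial_3^2W_2=-i\sigma\partial_3^2(F_1+2yu_2^0).
$$
If $u^0,u^1\in L^2$, the second identity gives $y\partial_3^2u_2^0\in H^{-4}(\Omega)$. Apply $L$ and use the first identity. Since $[L,y]$ has constant coefficients, we obtain $y\,\partial_3^2\partial_1\operatorname{curl}F\in H^{-8}(\Omega)$.

Now take $F_1=0$ and
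$$
F_2=\varphi(x_1,x_3)\,\frac{\sin2y-\sin y}{y},
$$
with $\varphi\ne0$ smooth and compactly supported in $\{X>0\}$. Its Fourier transform is supported in $1\le|\xi_2|\le2$, so (H2)–(H4) hold for every $Q$. But
$$
y\,\partial_3^2\partial_1\operatorname{curl}F=(\partial_1^2\partial_3^2\varphi)(\sin2y-\sin y)
$$
is nonzero and periodic in $y$. It is therefore not in $H^{-8}(\Omega)$.

**(b)** By Theorem 1 and the triangle inequality, $\rho^E$ can be omitted for a given solution exactly when $\mathcal N_M(\rho^E)\lesssim\eta w^{-1/2}$. By (19), we always have $\mathcal N_M(\rho^E)\lesssim\ell^{1/2}$. If $(JF_1)(0)\not\equiv0$, then (19) also gives $\|\partial_2\rho^E\|_{L^2}\gtrsim\ell^{1/2}$ for small $\varepsilon$. Now
$$
\ell\asymp\varepsilon^{1+(d-b)/2},\qquad \eta^2/w=\varepsilon^{2-2a-(a+d)/3},
$$
so $\ell\lesssim\eta^2/w$ if and only if $14a+5d-3b\ge6$. Under (H0), $14a+5d-3b\ge12a+6d$, so $a\ge1/2$ suffices.

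For a counterexample in the remaining cases, we must also know that a periodic solution exists. Take $F=(e^{-X}g(y,x_3),0)$, with $0\ne\hat g\in C_c^\infty((1,2)^2)$. Then (H2)–(H5) hold and $(JF_1)(0)=(k-\tau)g\ne0$.

Eliminate $\rho=u_3/(i\sigma\eta)$ from (3), and work with divergence-free $H_0^1$ fields whose spectrum lies in $|\xi_3|\ge1$. On this space $\|u\|_{L^2}\lesssim\|\nabla u\|_{L^2}$. Truncate the coefficient $y$ at $\pm R$. The Lax–Milgram theorem gives solutions bounded in $H^1$ independently of $R$, and a weak limit as $R\to\infty$ solves (3). ∎

For example, take $a=d=e=1/4$ and $b=0$, so that the period is $2\pi$. Without $\rho^E$, the density error has order $\varepsilon^{21/16}$. This is larger than $\eta^2w^{-1/2}=\varepsilon^{17/12}$.
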